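\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage=true]{hyperref}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{Stable envelopes on curves of arbitrary genus\\ and the elliptic Hubbard $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the shuffle formula for elliptic stable envelopes of quiver varieties to curves of arbitrary genus, and determine when the resulting maps are invertible. This gives solutions of the Yang--Baxter equation for every symmetric quiver, with K\"ahler parameters in a Jacobian. The solutions are defined over a base algebra, which is trivial exactly for covers of an elliptic curve. From a ramified double cover we obtain a regular $16\times16$ solution of the dynamical Yang--Baxter equation. We prove that it degenerates to Beisert's $\mathfrak{su}(2|2)$ $S$-matrix, and hence to Shastry's $R$-matrix for the Hubbard model.
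\end{abstract}

\tableofcontents

\section{Introduction}

Stable envelopes attach solutions of the Yang--Baxter equation to a quiver. Those of Maulik and Okounkov \cite{MO} give rational $R$-matrices, and the elliptic stable envelopes of Aganagic and Okounkov \cite{AO} give solutions of Felder's dynamical equation \cite{Felder}. In these theories the Chern roots are points of a one-dimensional algebraic group, so the elliptic case is usually regarded as the last one.

Explicit formulas in that case are well developed. Smirnov \cite{Smirnov} treated the Hilbert scheme of points in the plane, and Dinkins \cite{Dinkins} treated affine type $A$ quiver varieties. In Dinkins' formula, different framings are coupled by a shuffle product. This structure was found for cotangent bundles of Grassmannians in \cite{FRV}, building on \cite{FTV}, and Botta \cite{Botta} established it for all Nakajima varieties. Stable envelopes have since been computed for bow varieties \cite{BR}, for the varieties underlying super spin chains \cite{IMZ}, and, in cohomology and $K$-theory, for symmetric quivers with potential \cite{COZZ}.

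Two subjects have remained outside this theory. The first is curves of higher genus. Enriquez and Rubtsov \cite{ER} attached formal quantum groups to such curves, and asked whether the associated classical $r$-matrices satisfy a dynamical Yang--Baxter equation.

The second is Shastry's $R$-matrix for the Hubbard model \cite{Shastry}, which does not depend on a difference of spectral parameters. Beisert \cite{B2} showed that it is equivalent to his $S$-matrix with centrally extended $\mathfrak{su}(2|2)$ symmetry \cite{B1}, the $S$-matrix of planar AdS/CFT. Although its spectral curve has genus one, it belongs to the rational, or Yangian, level \cite{B3}. Beisert and Koroteev \cite{BK} found its trigonometric deformation. As far as we know, it has had neither a construction by stable envelopes nor an elliptic deformation in the sense of Felder. (The range three deformation in \cite{dLPP} also involves elliptic functions, but it is not dynamical.)

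This paper treats both subjects by one construction. We place a compact Riemann surface $\Sigma_i$ at each vertex of a symmetric quiver, and map all of these curves to an abelian variety $J$. The usual parameters change as follows:
\begin{itemize}
\item The Chern roots at the vertex $i$ are points of $\Sigma_i$.
\item The weights of the arrows, including $\hbar$, are points of $J$.
\item A framing is a pair $(A,B)$ of effective divisors of equal degree.
\item The K\"ahler parameter at $i$ is a line bundle on $\Sigma_i$ with Euler characteristic zero.
\end{itemize}
Theta functions on the symmetric powers of the curves form a shuffle algebra $\bA$, which we call the base algebra. Those with poles along $A$ form an $\bA$-bimodule $V(A,B)$. The arrows assign to each point a divisor of children, so a divisor has descendants. Our first result is the following.

\begin{Theorem}[Theorem \ref{main}]
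For very general K\"ahler parameters, $V(A,B)$ is a free left $\bA$-module with a basis indexed by forests. The shuffle product
$$
\stab: V(A_1,B_1)\otimes_{\bA}V(A_2,B_2)\longrightarrow V(A_1+A_2,B_1+B_2)
$$
is an isomorphism if and only if no descendant of $A_2$ lies in $B_1$. The resulting $R$-matrices satisfy the Yang--Baxter equation. The algebra $\bA$ is trivial if and only if the curves $\Sigma_i$ map onto translates of one elliptic curve in $J$.
\end{Theorem}

The covers in the last statement may be ramified. Thus every symmetric quiver has dynamical $R$-matrices with scalar entries whose spectral parameters lie on curves of arbitrarily large genus. For one quiver with two vertices, we isolate a finite-dimensional part.

\begin{Theorem}[Theorems \ref{hubbard} and \ref{limit}]
Every ramified double cover $C$ of an elliptic curve gives a unitary and regular $16\times 16$ solution of the dynamical Yang--Baxter equation, expressed through theta functions of $C$. When $C$ has genus two and the branch points collide, a scaling limit of this solution is Beisert's $S$-matrix.
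\end{Theorem}

The proof of the first theorem, in section \ref{proof}, uses no group law on the curves and no torus action. It combines a generic vanishing theorem with restriction to the divisors $a+\mathrm{Sym}^{k-1}\Sigma_i$ in $\mathrm{Sym}^k\Sigma_i$. Several ideas come from earlier work. Elliptic shuffle algebras and wheel conditions go back to Feigin and Odesskii \cite{FO}; see \cite{KSV} for shuffle algebras on general spaces. The construction of an $R$-matrix from two factorizations of one space of theta functions is taken from \cite{FTV}. Cohomology vanishing is the basis of Okounkov's existence proof in genus one \cite{Ok}. The forests are those of Reineke \cite{Reineke}, and our use of the Fourier--Mukai transform follows Hacon \cite{Hacon}.

We work throughout with functions of the Chern roots, as \cite{Dinkins} does, and we treat the stable envelopes associated with a splitting of the framing. We do not construct a cohomology theory for a curve of higher genus, and we do not study the trigonometric limit.

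\subsection{Notation}

Let $J=\CC^d/(\ZZ^d+\tau\ZZ^d)$ be a principally polarized abelian variety. Let $\theta$ be a Riemann theta function with half-integer characteristic, so that $\theta(-u)=\pm\theta(u)$, and let $\Theta$ be its line bundle. When $d=1$ we write $E$ for $J$, and we take the odd function $\vartheta$ with $\vartheta'(0)=1$.

For $t\in\CC^d$, let $P_t$ be the flat line bundle whose sections have the quasiperiods of $\theta(u-t)/\theta(u)$. Then $P_s\otimes P_t=P_{s+t}$. Pullbacks of $P_t$ are denoted by the same symbol. ``Very general'' means outside a countable union of proper closed analytic subsets.

\section{Quivers over curves}

\subsection{The data}

Let $Q$ be a finite connected quiver with vertex set $I$ and at least one arrow. Loops are allowed. Let $m_{ij}$ be the number of arrows $j\to i$. We assume that $Q$ is symmetric, meaning that $m_{ij}=m_{ji}$. For example, any quiver has a symmetric \emph{triple}, obtained by doubling its arrows and adding a loop at each vertex.

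Fix a compact connected Riemann surface $\Sigma_i$ for each $i\in I$, and put $\Sigma=\bigsqcup_i\Sigma_i$. Fix a holomorphic map $u:\Sigma\to J$ that is nonconstant on each component, and a weight $t_e\in\CC^d$ for each arrow $e$. Define
$$
\zeta(x,y)=\prod_{e:\,j\to i}\theta\big(u(x)-u(y)-t_e\big),\qquad x\in\Sigma_i,\quad y\in\Sigma_j .
$$
We assume that, for every $y$, the function $\zeta(\cdot,y)$ vanishes identically on no component of $\Sigma$. Nothing below changes if $\zeta$ is multiplied by a sign on each $\Sigma_i\times\Sigma_j$.

There are two main examples. In the first, $J=E$ and the maps $\Sigma_i\to E$ are arbitrary covers. In the second, each $\Sigma_i$ is a given curve of positive genus, $u$ is its Abel--Jacobi map, and $\theta(t_e)\neq0$ for all $e$.

\subsection{Forests}

The divisor of \emph{children} of $y\in\Sigma$ is the zero divisor $\Ch(y)$ of $\zeta(\cdot,y)$. Given an effective divisor $A$ on $\Sigma$, we build a family of rooted trees with nodes labeled by points of $\Sigma$. There is one root for each point of $A$, and a node labeled $y$ has one child for each point of $\Ch(y)$. Points are counted with multiplicity.

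\begin{Definition}
The \emph{descendants} of $A$ are the labels of all these nodes, including the roots. A \emph{forest} over $A$ is a finite set $\varphi$ of nodes that is closed under taking parents. Its dimension vector $\dim\varphi\in\NN^I$ counts the nodes with labels in each $\Sigma_i$.
\end{Definition}

For $a\in A$, put
$$
A^a=A-a+\Ch(a).
$$
Fix a root labeled $a$. The forests over $A$ that omit this root are the forests over $A-a$. Deleting the root identifies the remaining ones with the forests over $A^a$.

\subsection{Theta functions on symmetric powers}

For $v\in\NN^I$, let $|v|=\sum_i v_i$ and $\Sigma^v=\prod_i\Sigma_i^{v_i}$. We denote the coordinates by $x_\alpha$ and put $u_\alpha=u(x_\alpha)$. Let $\delta_i$ be the unit vectors of $\NN^I$, and let $T_{ij}=\sum_{e:\,j\to i}t_e$. If $x_\alpha\in\Sigma_i$ and $x_\beta\in\Sigma_j$, we write $m_{\alpha\beta}=m_{ij}$ and $T_{\alpha\beta}=T_{ij}$.

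A line bundle $N$ on $\Sigma$ gives a line bundle on $\Sigma^v$,
$$
\cL_v(N)=\mathop{\boxtimes}_{\alpha}\,(N\otimes P_{T_\alpha})\ \otimes\ \bigotimes_{\alpha<\beta}(u_\alpha-u_\beta)^*\Theta^{m_{\alpha\beta}},
\qquad T_\alpha=\sum_{\beta\neq\alpha}T_{\alpha\beta}.
$$
Its sections are functions of the $x_\alpha$ and of lifts of the $u_\alpha$ to $\CC^d$, with values in $\bigotimes_\alpha N_{x_\alpha}$ and with prescribed quasiperiods. The group $S_v=\prod_iS_{v_i}$ acts on them by permuting the variables.

\begin{Definition}
Let $H_v(N)$ be the space of holomorphic sections of $\cL_v(N)$ that are antisymmetric under $S_v$. We set $H_0(N)=\CC$, and $H_v(N)=0$ for $v\notin\NN^I$.
\end{Definition}

For a divisor $D$, we regard sections of $N(D)$ as meromorphic sections of $N$. In particular $H_v(N(-D))\subset H_v(N)$ when $D$ is effective.

\subsection{Shuffle product}

For $k\in\ZZ^I$, let $N[k]$ be the bundle whose restriction to $\Sigma_i$ is $N\otimes P_t$ with $t=\sum_j(T_{ij}+T_{ji})k_j$. For $f\in H_{v'}(N)$ and $g\in H_{v''}(N[v'])$, define
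\begin{equation}\label{shuffle}
f*g=\sum_{x=x'\sqcup x''}\pm f(x')\,g(x'')\prod_{\alpha,\beta}\zeta(x'_\alpha,x''_\beta).
\end{equation}
The sum is over the ways to split the variables into sets of sizes $v'$ and $v''$, and the sign is that of the corresponding shuffle in $S_{v'+v''}$.

The factor $\zeta(x_\alpha,x_\beta)$ has the quasiperiods of $\theta(u_\alpha-u_\beta)^{m_{\alpha\beta}}$, twisted by $P_{T_{\alpha\beta}}$ in $x_\alpha$ and by $P_{-T_{\alpha\beta}}$ in $x_\beta$. The shift $[v']$ changes the latter twist into $P_{T_{\beta\alpha}}$. Hence $f*g\in H_{v'+v''}(N)$. The product is associative, since both bracketings give the same sum over splittings into three sets.

\subsection{K\"ahler parameters and framings}

A \emph{K\"ahler parameter} is a line bundle $M$ on $\Sigma$ with Euler characteristic zero on each component. We call $M$ \emph{good} if $\cL_v(M)$ has no higher cohomology for any $v$. A \emph{framing} is a pair $(A,B)$ of effective divisors that have the same degree on each component.

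Fix framings $(A_r,B_r)$ for $1\le r\le n$, and a very general K\"ahler parameter $M_0$. Let $\cM$ be the family of bundles
$$
M_0\Big(\sum_r l_r(A_r-B_r)\Big)[k],
$$
indexed by $(l,k)\in\ZZ^n\times\ZZ^I$. All of them are good, by Proposition \ref{vanishing} below.

\begin{Definition}
For an effective divisor $A$, let
$$
V(A)=\bigoplus_{M\in\cM}\ \bigoplus_{v\in\NN^I}H_v(M(A)).
$$
The \emph{base algebra} is $\bA=V(0)$. The product of $f\in H_{v'}(M)$ and $g\in H_{v''}(M')$ is $f*g$ if $M'=M[v']$, and is zero otherwise. We say that $\bA$ is \emph{trivial} if it is spanned by the idempotents $1\in H_0(M)$.
\end{Definition}

The inclusion $M\subset M(A)$ makes $V(A)$ a left $\bA$-module. Suppose that $(A,B)$ is a sum of some of the fixed framings. We say that an element of $H_v(M(A))$ has \emph{source} $M$ and \emph{target} $M(A-B)[v]$. Since $M(A-B)\subset M(A)$, it can be multiplied on the right by $H_{v''}(M(A-B)[v])$. This makes $V(A)$ a bimodule, which we denote by $V(A,B)$. We abbreviate $V_r=V(A_r,B_r)$.

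\section{Formula for stable envelopes}

\subsection{Statement of the formula}

Let $f\in H_{v'}(M(A_1))$ and $g\in H_{v''}(M(A_1-B_1+A_2)[v'])$, and put $N=M(A_1+A_2)$. Relative to $N$, the section $f$ vanishes along $A_2$ and the section $g$ vanishes along $B_1$.

\begin{Definition}
The \emph{stable envelope} is the bimodule map
$$
\stab_{12}:V_1\otimes_{\bA}V_2\to V(A_1+A_2,B_1+B_2),\qquad f\otimes g\mapsto f*g\in H_{v'+v''}(N).
$$
\end{Definition}

The familiar properties of stable envelopes can be read off from (\ref{shuffle}). Place some of the variables at the points of a forest $\varphi$ over $A_2$. A term survives only if all of these variables belong to $x''$. So $f*g$ vanishes there unless $\dim\varphi\le v''$, and it reduces to the single term $\pm fg\prod\zeta$ if $\dim\varphi=v''$. These are the triangularity and the normalization. The triangle lemma is the associativity of $*$.

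\begin{Theorem}\label{main}
\begin{enumerate}
\item[(a)] The left $\bA$-module $V(A)$ is free on the forests over $A$. That is, there are elements $e_\varphi(M)\in H_{\dim\varphi}(M(A))$ such that the maps
$$
\bigoplus_\varphi H_{v-\dim\varphi}(M)\to H_v(M(A)),\qquad (h_\varphi)\mapsto\sum_\varphi h_\varphi*e_\varphi(M[v-\dim\varphi])
$$
are bijective for all $v$ and all $M\in\cM$.
\item[(b)] The map $\stab_{12}$ is an isomorphism if and only if no descendant of $A_2$ lies in $B_1$.
\item[(c)] Suppose that no descendant of $A_r$ lies in $B_s$ for $r\neq s$. Then the maps
$$
R_{rs}=\stab_{sr}^{-1}\circ\stab_{rs}:V_r\otimes_\bA V_s\to V_s\otimes_\bA V_r
$$
satisfy $R_{sr}R_{rs}=1$ and
\begin{equation}\label{ybe}
(R_{23}\otimes1)(1\otimes R_{13})(R_{12}\otimes 1)=(1\otimes R_{12})(R_{13}\otimes1)(1\otimes R_{23}).
\end{equation}
\item[(d)] The algebra $\bA$ is trivial if and only if the curves $u(\Sigma_i)$ are translates of one elliptic curve in $J$.
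\end{enumerate}
\end{Theorem}

\subsection{Dynamical $R$-matrices}

By part (a), $R_{rs}$ is given for each source $M$ by a matrix $R_{rs}(M)$ with entries in $\bA$, indexed by pairs of forests. In general, (\ref{ybe}) is therefore a Yang--Baxter equation over a noncommutative base, in the spirit of \cite{Xu}.

When $\bA$ is trivial, the entries are numbers, and the matrix is a sum of finite blocks indexed by the total dimension vector. Equation (\ref{ybe}) then reads
\begin{equation}\label{dybe}
R^{(12)}_{23}(M)\,R^{(23)}_{13}(M^{(1)})\,R^{(12)}_{12}(M)
=R^{(23)}_{12}(M^{(1)})\,R^{(12)}_{13}(M)\,R^{(23)}_{23}(M^{(1)}).
\end{equation}
The superscripts of $R$ name the tensor factors on which it acts. The symbol $M^{(1)}$ stands for $M(A_r-B_r)[\dim\varphi]$ when the first factor holds a forest $\varphi$ over $A_r$. This is Felder's equation in braid form. The one new feature is that the weight of a vector, a point of $\Pic^0(\Sigma)$, depends on the spectral parameter through $A_r-B_r$.

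\subsection{Genus one}

We explain the relation with \cite{Dinkins}, which is not used in the proofs. Let $Q$ be the triple of the cyclic quiver, and let $\Sigma_i=J=E$. In the multiplicative notation of that paper, give the two families of arrows the weights $t_1^{-1}$ and $t_2^{-1}$, and the loops the weight $\hbar=t_1t_2$. Let $A$ be the divisor of framing parameters and let $B=\hbar A$.

Multiply the main formula of \cite{Dinkins} by $\prod\vartheta(x_a/x_b)\vartheta(\hbar x_a/x_b)\vartheta(\hbar x_b/x_a)$, taken over pairs of Chern roots at the same vertex. Up to sign, the factors joining two different partitions then become $\zeta$, together with the zeros along $A_2$ and $B_1$. Thus, up to shifts of the K\"ahler parameters, the stable envelope of a tuple of partitions is the product (\ref{shuffle}) of the stable envelopes of its members.

\section{Proof of Theorem \ref{main}}\label{proof}

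\subsection{Vanishing}

\begin{Proposition}\label{vanishing}
Let $M$ be a line bundle on $\Sigma$ with no cohomology, and fix $v$. For general $z\in\hat J=\Pic^0(J)$, the bundle $\cL_v(M\otimes u^*z)$ has no higher cohomology. In particular, a very general K\"ahler parameter is good.
\end{Proposition}

\begin{proof}
Write $M_\alpha=M\otimes P_{T_\alpha}$ for the bundle in the variable $x_\alpha$. Join $\alpha$ and $\beta$ by an edge when $m_{\alpha\beta}\neq0$. By the K\"unneth formula we may treat one connected component of this graph at a time. So assume that it is connected and has $k$ vertices.

Let $Y$ be the quotient of $J^k$ by the diagonal, and put $q=\dim Y=(k-1)d$. Let $\pi:\Sigma^v\to Y$ be the map induced by $u$. The differences $u_\alpha-u_\beta$ along the edges embed $Y$ in a power of $J$. Therefore
$$
\cL_v(M\otimes u^*z)=\mathop{\boxtimes}_\alpha\,(M_\alpha\otimes u^*z)\otimes\pi^*G
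$$
for an ample line bundle $G$ on $Y$.

The dual abelian variety is $\hat Y=\{\xi\in\hat J^k:\sum\xi_\alpha=0\}$. Let $\mathcal P$ be the Poincar\'e bundle on $Y\times\hat Y$. Since $G$ is ample, its Fourier--Mukai transform is a vector bundle. Applying the transform twice gives $(-1)^*[-q]$, by \cite[Theorem 2.2]{Mukai}. Hence $G\cong R\,\mathrm{pr}_{Y*}(\mathcal P\otimes W)[q]$ for a vector bundle $W$ on $\hat Y$. Base change and the projection formula give
\begin{equation}\label{fm}
R\Gamma\big(\Sigma^v,\cL_v(M\otimes u^*z)\big)\cong R\Gamma(\hat Y,K\otimes W)[q],
\end{equation}
where $K$ is the derived pushforward to $\hat Y$ of $\boxtimes_\alpha(M_\alpha\otimes u^*z)\otimes(\pi\times1)^*\mathcal P$.

The set $D_\alpha=\{\xi\in\hat J:H^1(M_\alpha\otimes u^*\xi)\neq0\}$ is closed. It is a proper subset, because it misses $P_{-T_\alpha}$. Let $Z_s\subset\hat J^k$ consist of the tuples with $\xi_\alpha\in D_\alpha$ for at least $s$ indices. Then $\dim Z_s\le kd-s$. The coset $(z,\dots,z)+\hat Y$ is the fiber of the sum map $\hat J^k\to\hat J$ over $kz$. For general $z$ it therefore meets $Z_s$ in dimension at most $q-s$, and it misses $Z_s$ if $s>q$.

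Away from this intersection, the K\"unneth formula shows that the fibers of $K$ have no cohomology in degrees $\ge s$. So the cohomology sheaf $\mathcal H^s(K)$ has support of dimension at most $q-s$. It follows that $R\Gamma(\hat Y,K\otimes W)$ lies in degrees $\le q$, and (\ref{fm}) lies in degrees $\le0$.

The last statement follows by semicontinuity, since there are countably many $v$.
\end{proof}

\subsection{Evaluation at a point}

For each $a\in\Sigma$, fix a lift of $u(a)$, a local coordinate at $a$, and a local generator of $M_0$. These determine a local generator of every bundle $N=M_0(D)[k]$. For $a\in\Sigma_i$ and $F\in H_v(N)$, put the last variable on $\Sigma_i$ equal to $a$, using this generator, and define
$$
(\ev_aF)(x)=\frac{F(x,a)}{\prod_\alpha\zeta(x_\alpha,a)}.
$$
We set $\ev_a=0$ if $v_i=0$. By antisymmetry, the numerator vanishes at $x_\alpha=a$. So we have a map
$$
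\ev_a:H_v(N)\to H_{v-\delta_i}\big(N(\Ch(a)-a)\big).
$$

\begin{Proposition}\label{evprop}
\begin{enumerate}
\item[(a)] If $f\in H_{v'}(N(-a))$ and $g\in H_{v''}(N[v'])$, then
$$
\ev_a(f*g)=f*\ev_a(g).
$$
\item[(b)] If $c_1,\dots,c_l$ are distinct, then $\ev_{c_l}\cdots\ev_{c_1}F$ is a nonzero constant times
$$
F(x,c_l,\dots,c_1)\Big/\prod_{\alpha,j}\zeta(x_\alpha,c_j).
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
In (a), the terms of (\ref{shuffle}) with $a\in x'$ vanish. In the other terms, the factors $\zeta(x'_\alpha,a)$ cancel against the denominator, and what remains is $f*\ev_a(g)$.

For (b), let $s$ generate $N$ at a point $c\neq a$. Then $s/\zeta(\cdot,a)$ generates $N(\Ch(a)-a)$ at $c$. The claim follows by induction on $l$.
\end{proof}

\begin{Proposition}\label{exact}
Let $M$ be good, let $A$ be effective, and let $a\in A\cap\Sigma_i$. The sequence
$$
0\to H_v(M(A-a))\to H_v(M(A))\xrightarrow{\ \ev_a\ }H_{v-\delta_i}(M(A^a))\to0
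$$
is exact.
\end{Proposition}

\begin{proof}
Let $\cF_v(N)$ be the sheaf on $\Sigma^v/S_v$ of antisymmetric sections of $\cL_v(N)$. Its cohomology is a direct summand of that of $\cL_v(N)$. Suppose that $v_i>0$, and let $\iota$ be the closed embedding of symmetric powers that adds the point $a$. We claim that
\begin{equation}\label{sheaves}
0\to\cF_v(N(-a))\to\cF_v(N)\xrightarrow{\ \ev_a\ }\iota_*\cF_{v-\delta_i}\big(N(\Ch(a)-a)\big)\to0
\end{equation}
is exact. When $v_i=0$, this holds with the last term equal to zero.

The claim is local. Let $x_1,\dots,x_l$ be the variables near $a$, written in a coordinate centered at $a$. An antisymmetric function of them is the Vandermonde determinant times a symmetric function. Setting $x_l=0$ turns the Vandermonde determinant into $\pm x_1\cdots x_{l-1}$ times the smaller one. On symmetric functions, this substitution is surjective, with kernel generated by $x_1\cdots x_l$. Finally, division by $\prod\zeta(x_\alpha,a)$ is an isomorphism of line bundles. This proves the claim.

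Now use induction on $(|v|,\deg A)$ in lexicographic order. The sheaf $\cF_v(M)$ has no higher cohomology because $M$ is good. By (\ref{sheaves}), the same holds for $\cF_v(M(A))$ for all effective $A$. Hence (\ref{sheaves}) with $N=M(A)$ stays exact on global sections.
\end{proof}

By the last two propositions, we have an exact sequence of left $\bA$-modules
\begin{equation}\label{modules}
0\to V(A-a)\to V(A)\xrightarrow{\ \ev_a\ }V(A^a)\to0,
\end{equation}
in which $\ev_a$ lowers $|v|$ by one.

\subsection{The forest basis}

We prove (a). For $A=0$, take $e_\emptyset(M)=1$. For each $A\neq0$, choose a root $a$. We define $e_\varphi$ by induction on the size of $\varphi$ and then on $\deg A$. If $\varphi$ omits the root, take the element already defined in $V(A-a)$. Otherwise take a preimage under $\ev_a$ of the element defined in $V(A^a)$.

The map in (a) is then compatible with (\ref{modules}). It is bijective by induction on $(|v|,\deg A)$.

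\subsection{Invertibility}

We prove (b). Let $A$ be any effective divisor with no descendant in $B_1$. We show that the shuffle product $V_1\otimes_\bA V(A)\to V(A_1+A)$ is bijective in each degree $v$, by induction on $(|v|,\deg A)$. For $A=0$, it is the isomorphism $V_1\otimes_\bA\bA=V_1$.

Otherwise choose $a\in A$. The divisors $A-a$ and $A^a$ also have no descendant in $B_1$. Consider the diagram
$$
\begin{array}{ccccccccc}
&&V_1\otimes_\bA V(A-a)&\to&V_1\otimes_\bA V(A)&\to&V_1\otimes_\bA V(A^a)&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow&&\\[2pt]
0&\to&V(A_1+A-a)&\to&V(A_1+A)&\to&V(A_1+A^a)&\to&0.
\end{array}
$$
The rows are exact by (\ref{modules}). The left square clearly commutes. Since $a\notin B_1$, the bundles $M(A_1-B_1+A)$ and $N=M(A_1+A)$ have the same generator at $a$. Also $M(A_1)\subset N(-a)$. So the right square commutes by Proposition \ref{evprop}(a).

In the relevant degrees, the outer vertical maps are bijective by induction. Hence so is the middle one.

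Conversely, suppose that a descendant of $A_2$ lies in $B_1$. Choose a shortest chain $c_1,\dots,c_l$ with $c_1\in A_2$, $c_{j+1}\in\Ch(c_j)$ and $c_l\in B_1$. Its points are distinct. Let $v$ be its dimension vector, and evaluate a product $f*g$ of degree $v$ at $(c_1,\dots,c_l)$. By triangularity, a term can survive only if all the $c_j$ belong to $x''$. Such a term also vanishes, because $g$ vanishes along $B_1$.

On the other hand, $\ev_{c_l}\cdots\ev_{c_1}:H_v(M(A_1+A_2))\to\CC$ is surjective by Proposition \ref{exact}. By Proposition \ref{evprop}(b), some section does not vanish at $(c_1,\dots,c_l)$. Thus $\stab_{12}$ is not surjective.

\subsection{The Yang--Baxter equation}

We prove (c). For each ordering $rst$ of three framings, let $\stab_{rst}$ be the triple shuffle product on $V_r\otimes_\bA V_s\otimes_\bA V_t$. It is an isomorphism by (b), and its codomain does not depend on the ordering. Associativity gives
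$$
R_{rs}\otimes1=\stab_{srt}^{-1}\circ\stab_{rst},\qquad 1\otimes R_{st}=\stab_{rts}^{-1}\circ\stab_{rst}.
$$
So both sides of (\ref{ybe}) equal $\stab_{321}^{-1}\circ\stab_{123}$. The identity $R_{sr}R_{rs}=1$ holds by definition.

\subsection{Conclusion of proof}\label{base}

It remains to prove (d). Let $M$ be good, so that $h^0(\cL_v(M))=\chi(\cL_v(M))$.

Suppose that the $u(\Sigma_i)$ are translates of one elliptic curve $E$, and let $v\neq0$. Push $\cL_v(M)$ forward to $E^{|v|}$. Each $u_*M_\alpha$ has Euler characteristic zero, so its Chern character equals its rank. The theta factor is pulled back from $E^{|v|}/E$, so its top self-intersection is zero. The Riemann--Roch theorem gives $\chi(\cL_v(M))=0$. Hence $H_v(M)=0$.

Conversely, let $\bA$ be trivial, and let $i$ and $j$ be joined by an arrow. Suppose that the map $\pi(x,y)=u(x)-u(y)$ is generically finite on $\Sigma_i\times\Sigma_j$. Then $D=m_{ij}\,c_1(\pi^*\Theta)$ has $D^2>0$. The first Chern class of $\cL=\cL_{\delta_i+\delta_j}(M)$ is $D$ plus half the canonical class. So Riemann--Roch gives $h^0(\cL)=D^2/2>0$. If $i\neq j$, this contradicts the triviality of $\bA$.

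If $i=j$, consider the trace of the transposition on the alternating sum of the cohomology groups. By the holomorphic Lefschetz formula, it depends only on the degree of $\cL$ on the diagonal. Since $\pi$ contracts the diagonal, it equals the trace for $M\boxtimes M$, which is $\chi(M|_{\Sigma_i})=0$. So $\dim H_{2\delta_i}(M)=D^2/4>0$, again a contradiction.

Therefore the image of $\pi$ is a curve. It equals $u(\Sigma_i)-u(y)$ for every $y\in\Sigma_j$. So it is invariant under the abelian subvariety generated by $u(\Sigma_j)-u(\Sigma_j)$. This subvariety must be an elliptic curve, and $u(\Sigma_i)$ and $u(\Sigma_j)$ are translates of it. Since $Q$ is connected, (d) follows. \qed

\section{The elliptic Hubbard \texorpdfstring{$R$}{R}-matrix}

\subsection{The quiver}

Let $u:C\to E$ be a double cover of genus $g\ge2$. Fix $\eta\in\CC$ with $4\eta\neq0$ in $E$. We take two vertices, with $\Sigma_1=C$ and $\Sigma_2=E$, and denote their variables by $y$ and $w$. There is one arrow of weight $\eta$ in each direction, and a loop of weight $-2\eta$ at the second vertex. With a convenient choice of sign,
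\begin{equation}\label{kernel}
\begin{aligned}
\zeta(y,y')&=1, & \zeta(y,w)&=\vartheta(u(y)-w-\eta),\\
\zeta(w,w')&=\vartheta(w-w'+2\eta),\qquad & \zeta(w,y)&=\vartheta(u(y)-w+\eta).
\end{aligned}
\end{equation}
Away from the branch points, this quiver unfolds locally to the Dynkin diagram of $\mathfrak{sl}(2|2)$ with two odd end nodes. The monodromy of the cover exchanges them.

The only child of $y$ is $u(y)+\eta\in E$. The children of $w$ are $w-2\eta\in E$ and the two points of $C$ over $w+\eta$. A K\"ahler parameter is a pair $M=(L,P_\lambda)$ with $\deg L=g-1$, and
$$
M[v]=\big(L\otimes P_{2\eta v_2},\ P_{\lambda+2\eta v_1-4\eta v_2}\big).
$$

A \emph{spectral parameter} is a framing $p=(a,b)\in C\times C$ with $u(b)=u(a)+2\eta$. For general $\eta$, these form a curve of genus $4g-3$. We write $y\mapsto\bar y$ for the covering involution, and we assume that $\bar b\neq b$. Put $w_p=u(a)+\eta$. Four forests over $a$ will play the role of the four states of a Hubbard site:
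$$
\varphi_0=\emptyset,\qquad\varphi_1=\{a\},\qquad\varphi_2=\{a,w_p\},\qquad\varphi_3=\{a,w_p,\bar b\}.
$$

\subsection{Wheel conditions}

Let $p_1,\dots,p_n$ be spectral parameters with
\begin{equation}\label{nonres}
u(a_r)-u(a_s)\notin\{0,\pm2\eta,\pm4\eta\}\qquad\text{for }r\neq s.
\end{equation}
Then the $6n$ points $a_r$, $b_r$, $\bar b_r$, $w_{p_r}$, $w_{p_r}\pm2\eta$ are distinct. Assume that $M(\sum_{r\in S}(a_r-b_r))[k]$ is good for all $k$ and all proper subsets $S\subset\{1,\dots,n\}$. Put $N=M(a_1+\dots+a_n)$.

\begin{Definition}
A \emph{wheel} is a triple of one of the forms
$$
\big(y,\ u(y)+\eta,\ u(y)-\eta\big)\quad\text{with }y\in C,\qquad\qquad(a_r,\ w_{p_r},\ b_r).
$$
Let $H^\circ\subset\bigoplus_vH_v(N)$ be spanned by the sections that vanish whenever three of their variables form a wheel.
\end{Definition}

The space $H^\circ$ does not depend on the order of the $p_r$.

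\begin{Proposition}\label{upper}
A nonzero homogeneous element of $H^\circ$ is nonzero at some configuration $\varphi_{j_1}(p_1)\cup\dots\cup\varphi_{j_n}(p_n)$. In particular, $\dim H^\circ\le4^n$.
\end{Proposition}

\begin{proof}
Start with the given element $F\in H_v(M(A))$, where $A=\sum a_r$. Choose a point $c\in A$. If $\ev_cF=0$, reject $c$ and replace $A$ by $A-c$. Otherwise accept $c$ and replace $(F,A)$ by $(\ev_cF,A^c)$. In both cases $F$ remains a nonzero section with poles bounded by $A$. Repeat this until no variables are left. We cannot reach $A=0$ earlier, since $H_v(M)=0$ for $v\neq0$ by section \ref{base}.

Suppose that the points examined so far are distinct. A rejection changes the bundle only at the rejected point. So Proposition \ref{evprop}(b) shows that a point is accepted exactly when the original section stays nonzero after substituting it together with the earlier accepted points. In particular, a point that completes a wheel is rejected.

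Accepting $a_r$ adds $w_{p_r}$ to $A$. Accepting $w_{p_r}$ adds $b_r$, $\bar b_r$ and $w_{p_r}-2\eta$. The first and last of these complete wheels. Accepting $\bar b_r$ adds $w_{p_r}+2\eta$, which completes the wheel $(\bar b_r,w_{p_r}+2\eta,w_{p_r})$. So the examined points do stay distinct, and the accepted ones form a configuration of the stated kind.
\end{proof}

Take $n=1$. Counting forests with Proposition \ref{exact}, we find that $H_v(M(a))$ has dimension $1$, $1$, $1$, $2$ for $v=(0,0)$, $(1,0)$, $(1,1)$, $(2,1)$. There is no wheel condition in the first three degrees, and there is one linear condition in the last. By Proposition \ref{upper}, $H^\circ$ therefore has a basis
$$
e_j(p;M)\in H_{\dim\varphi_j}(M(a)),\qquad 0\le j\le3,
$$
and $e_j$ does not vanish at $\varphi_j$. Each $e_j$ is unique up to a scalar. In a product of these elements, we take the source of each factor to be the target of the preceding one.

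\begin{Proposition}\label{basis}
The $4^n$ products $e_{j_1}(p_1)*\dots*e_{j_n}(p_n)$ form a basis of $H^\circ$.
\end{Proposition}

\begin{proof}
Consider a term of such a product that is nonzero at a configuration containing a wheel. Because of the factors $\zeta$, a child cannot belong to an earlier factor than its parent. A wheel of the first kind is a cycle, so its three points belong to one factor. This is impossible, as no $e_j$ has two variables on $E$.

Relative to $N$, the $s$-th factor vanishes at $a_r$ for $r>s$ and at $b_r$ for $r<s$. So $a_r$ belongs to a factor of index at least $r$, and $b_r$ to a factor of index at most $r$. A wheel $(a_r,w_{p_r},b_r)$ thus lies entirely in the $r$-th factor, which vanishes on it. Hence the products lie in $H^\circ$.

By Proposition \ref{upper}, it remains to prove linear independence, and we use induction on $n$. Suppose that $\sum_jf_j*e_j(p_n)=0$ is a homogeneous relation, where the $f_j$ are combinations of products of $n-1$ factors. Let $j$ be the largest index with $f_j\neq0$. Apply $\ev$ at the points of $\varphi_j(p_n)$ in order. By Proposition \ref{evprop}(a), these maps act on the last factor only. They kill $e_i$ for $i<j$, for reasons of degree. They send $e_j$ to a nonzero constant, because $\varphi_j(p_n)$ contains none of $b_1,\dots,b_{n-1}$. So $f_j=0$, a contradiction.
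\end{proof}

\subsection{Explicit formulas}\label{explicit}

Let $S_t(y)$ be the section of $L\otimes P_t$ with a single simple pole at $a$, of residue $1$. This is a Szeg\H{o} kernel \cite{Fay}:
$$
S_t(y)=\frac{\theta_C[L\otimes P_t](y-a)}{\theta_C[L\otimes P_t](0)\,\mathsf E(y,a)},
$$
where $\theta_C$ is the theta function of $C$ and $\mathsf E$ is the prime form. Here we write $L$ as a fixed spin bundle twisted by a flat bundle, whose logarithmic holonomies give the characteristic. We identify $\mathcal O(a-b)$ with a flat bundle by means of $\mathsf E(y,b)/\mathsf E(y,a)$. All shifts of $M$ then become translations of $\lambda$ and of the characteristic.

Put $G_t(y,w)=S_t(y)\,\vartheta(u(y)-w-\eta+t)$. With $t'=\lambda+4\eta-t$, put
\begin{equation}\label{Ft}
F_t(y_1,y_2,w)=G_t(y_1,w)\,G_{t'}(y_2,w)-G_t(y_2,w)\,G_{t'}(y_1,w).
\end{equation}
The function $G_t$ is twisted by $P_\eta$ in $y$ and by $P_{t-\eta}$ in $w$. So $G_{\lambda+2\eta}\in H_{(1,1)}(M(a))$, and $F_t\in H_{(2,1)}(M(a))$ whenever it is defined.

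\begin{Proposition}\label{formulas}
For general $M$ we may take $e_0=1$, $e_1=S_0$, $e_2=G_{\lambda+2\eta}$ and
$$
e_3=\frac{F_0}{S_{\lambda+4\eta}(b)\,\vartheta(\lambda+4\eta)}-\frac{F_{2\eta}}{S_{2\eta}(b)\,\vartheta(\lambda)}.
$$
Values at $b$ and $\bar b$ are computed with the lift $u(a)+2\eta$.
\end{Proposition}

\begin{proof}
Only $e_3$ needs an argument. For $c\in\{b,\bar b\}$,
$$
\mathop{\mathrm{Res}}_{y=a}F_t(c,y,w_p)=S_t(c)\,\vartheta(t)\,\vartheta(t'-2\eta)-S_{t'}(c)\,\vartheta(t')\,\vartheta(t-2\eta).
$$
So the corresponding residue of $e_3$ vanishes for $c=b$, which is the wheel condition. For $c=\bar b$, it equals $\vartheta(2\eta)\big(r(\lambda+4\eta)-r(2\eta)\big)$, where $r(t)=S_t(\bar b)/S_t(b)$.

It suffices to see that $r$ is not constant. The conditions that $L$, $L(a-b)$ or $L(a-\bar b)$ has a section define three distinct translates of the theta divisor of $C$. They are ample and irreducible. For general $L$, the curve $t\mapsto L\otimes P_t$ therefore meets them in nonempty disjoint finite sets. Thus $r$ has both zeros and poles.
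\end{proof}

\subsection{The $R$-matrix}

\begin{Theorem}\label{hubbard}
There is a unique meromorphic function $R(p_1,p_2;M)$ with values in $\mathrm{End}(\CC^4\otimes\CC^4)$ such that
\begin{equation}\label{defR}
e_i(p_1)*e_j(p_2)=\sum_{k,l}R^{kl}_{ij}(p_1,p_2;M)\ e_k(p_2)*e_l(p_1).
\end{equation}
It satisfies the dynamical Yang--Baxter equation (\ref{dybe}). It is unitary and regular:
$$
R(p_2,p_1;M)\,R(p_1,p_2;M)=1,\qquad R(p,p;M)=1.
$$
\end{Theorem}

\begin{proof}
By Proposition \ref{basis}, the two sides of (\ref{defR}) involve two bases of the same space. This gives existence, uniqueness and unitarity for very general parameters. The bases are meromorphic in $M$ and in lifts of the $p_r$, by Proposition \ref{formulas}. So $R$ is meromorphic too.

For $n=3$, associativity shows that both sides of (\ref{dybe}) are the transition matrix from the basis for $(p_1,p_2,p_3)$ to the basis for $(p_3,p_2,p_1)$.

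The proof of linear independence in Proposition \ref{basis} remains valid when $p_1=p_2$, because no $\varphi_j(p)$ contains $b$. The two families in (\ref{defR}) then coincide and are independent. So $R$ is holomorphic there and equals the identity.
\end{proof}

To compute $R$, evaluate (\ref{defR}) at the sixteen configurations $\varphi_k(p_1)\cup\varphi_l(p_2)$. This writes $R$ as a ratio of two matrices, triangular in suitable orders, whose entries are given by (\ref{shuffle}) and Proposition \ref{formulas}.

\begin{Remark}
The dependence on $C$ cannot be removed by rescaling the bases. Let $S(y,a)$ be the Szeg\H{o} kernel of $L$, and put $\rho_{rs}=S(b_r,a_s)/S(b_r,a_r)$. Up to scalars,
$$
e_1(p_1)*e_0(p_2)=S(y,a_1),\qquad e_0(p_1)*e_1(p_2)=S(y,a_2)-\rho_{12}S(y,a_1).
$$
So the block of $R$ in degree $(1,0)$ is, up to rescaling,
$$
\begin{pmatrix}\rho_{21}&1-\rho_{12}\rho_{21}\\ 1&-\rho_{12}\end{pmatrix}.
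$$
The product of the diagonal entries divided by the determinant is unchanged by rescaling, and equals $\rho_{12}\rho_{21}$. As a function of $L$, it has poles along two translates of the theta divisor of $C$. By Torelli's theorem, it determines $C$.
\end{Remark}

\section{The Hubbard limit}

\subsection{Beisert's $S$-matrix}

Put $u_0(y)=y+1/y$ and fix $\eta_0\neq0$. For $r=1,2$, choose $x_r^\pm\in\CC\setminus\{0,\pm1\}$ with
$$
u_0(x_r^+)-u_0(x_r^-)=2\eta_0,\qquad u_0(x_1^-)-u_0(x_2^-)\notin\{0,\pm2\eta_0,\pm4\eta_0\}.
$$
Define three operators on $\CC^4$, which kill the basis vectors not listed:
\begin{equation}\label{lower}
\begin{aligned}
D_\infty&:\ e_1\mapsto e_0,\quad e_3\mapsto e_2,\\
D_0&:\ e_1\mapsto e_0/x^-,\quad e_3\mapsto x^+e_2,\\
D_w&:\ e_2\mapsto e_1.
\end{aligned}
\end{equation}
With $\Pi=\mathrm{diag}(1,-1,-1,1)$, let them act on $\CC^4\otimes\CC^4$ by
\begin{equation}\label{coprod}
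D_\infty\otimes1+\Pi\otimes D_\infty,\qquad
D_0\otimes1+\frac{x_1^+}{x_1^-}\,\Pi\otimes D_0,\qquad
D_w\otimes1+1\otimes D_w.
\end{equation}

We recall how these operators arise in \cite[(2.12)--(2.17) and Table 1]{B3}, using the notation of that paper. The centrally extended $\mathfrak{su}(2|2)$ has a four-dimensional representation with parameters $x^\pm$, at coupling $i/(2\eta_0)$. Denote its coefficients by $\mathsf a,\mathsf b,\mathsf c,\mathsf d$. They satisfy $\mathsf b/\mathsf d=-i\alpha/x^-$ and $\mathsf a/\mathsf c=-i\alpha x^+$. In the basis
$$
e_0=\phi^1,\qquad e_1=\psi^1/\mathsf d,\qquad e_2=\psi^2/\mathsf d,\qquad e_3=\phi^2/(\mathsf c\mathsf d),
$$
the generators $\mathfrak S^1{}_1$, $(i/\alpha)\mathfrak Q^2{}_2$ and $\mathfrak L^1{}_2$ therefore act by (\ref{lower}). Their coproducts have braiding factors $U^{-1}$, $U$ and $1$, where $U^2=x^+/x^-$. After we multiply $e_i\otimes e_j$ by $U_1^{n_j}$, with $(n_0,\dots,n_3)=(0,1,1,2)$, these coproducts become (\ref{coprod}).

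Beisert's $S$-matrix is the intertwiner from this tensor product to the product in the opposite order. Let $\mathcal S$ be its matrix in these bases, normalized to fix $e_0\otimes e_0$. It intertwines the operators (\ref{coprod}). It also preserves dimension vectors, since these record the weights of $\mathfrak{su}(2)\times\mathfrak{su}(2)$. These are the only properties of $\mathcal S$ that we use.

\begin{Proposition}\label{singular}
The joint kernel of the operators (\ref{coprod}) is spanned by $e_0\otimes e_0$.
\end{Proposition}

\begin{proof}
Write $e_{ij}=e_i\otimes e_j$. The kernel of $D_w$ is spanned by $e_{12}-e_{21}$ and the $e_{ij}$ with $i,j\neq2$. Inside it, the kernel of $D_\infty$ is spanned by
$$
e_{00},\qquad e_{10}-e_{01},\qquad e_{30}+e_{03}-e_{12}+e_{21}.
$$
These have different degrees. The operator $D_0$ sends the second vector to $(x_2^--x_1^+)\,e_{00}/(x_1^-x_2^-)$. The coefficient of $e_{20}$ in the image of the third is $x_1^+\big(1-1/(x_1^-x_2^-)\big)$. Both are nonzero by our assumptions.
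\end{proof}

\subsection{Degeneration of the curve}

Fix $\kappa$ with $\vartheta(\kappa)\neq0$. Consider the ruled surface over $E$ whose homogeneous coordinates $\chi_1$ and $\chi_2$ are sections of $\mathcal O(1)$ and $\mathcal O(1)\otimes P_\kappa$. Let $C_\epsilon$ be the curve
$$
\epsilon\,\big(\vartheta(\kappa-u)\chi_1^2+\vartheta(\kappa+u)\chi_2^2\big)=\vartheta(\kappa)\,\vartheta(u)\,\chi_1\chi_2 .
$$
For small $\epsilon\neq0$, the discriminant has two simple zeros, near $u=\pm2\epsilon$. So $C_\epsilon$ is a smooth double cover of genus two.

Let $L_\epsilon$ be the restriction of $\mathcal O(1)$ to $C_\epsilon$. Since $C_\epsilon$ has degree two on the fibers, $u_*(L_\epsilon\otimes P_s)=P_s\chi_1\oplus P_{s-\kappa}\chi_2$. This bundle has no cohomology if $s\neq0,\kappa$ in $E$.

We use the coordinate $y=\chi_1/\chi_2$ on the part of $C_\epsilon$ near $u=0$, and trivialize $L_\epsilon$ there by $\chi_1$. As $\epsilon\to0$, we have $u/\epsilon\to u_0(y)$, locally uniformly for $y\in\CC^\times$. Put $\eta=\epsilon\eta_0$. Since $x_r^+\neq\pm1$, we can choose spectral parameters $p_r=(a_r,b_r)$ with $y(a_r)\to x_r^-$ and $y(b_r)\to x_r^+$. They satisfy (\ref{nonres}) for small $\epsilon$.

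\begin{Theorem}\label{limit}
Fix a sequence $\epsilon\to0$, and let $M=(L_\epsilon\otimes P_z,P_\lambda)$ with $z$ and $\lambda$ very general. After rescaling the vectors $e_j(p_r;\cdot)$, the matrices $R(p_1,p_2;M)$ converge to $\mathcal S$.
\end{Theorem}

The rest of this section proves the theorem. All limits of functions are locally uniform away from the poles.

\subsection{Limits of Szeg\H{o} kernels}

Let $\Phi_s(u)=\vartheta(s-u)/(\vartheta(s)\vartheta(u))$. The expression
$$
\sigma_s(y,a)=\epsilon\Big(\Phi_s(u-u(a))-\frac{y(\bar a)}{y}\,\Phi_{s-\kappa}(u-u(a))\Big)
$$
is a section of $L_\epsilon\otimes P_s$. Its only pole is at $a$, since the residue at $\bar a$ cancels. Suppose that $y(a)\to x$. From $u_0(y)-u_0(x)=(y-x)(1-1/(xy))$ we obtain
\begin{equation}\label{sigma}
\sigma_s(y,a)\to\frac1{y-x}+c,\qquad
c=\begin{cases}0&\text{if $s$ has a limit different from $0,\kappa$ in $E$,}\\ 1&\text{if }s=-\epsilon.\end{cases}
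\end{equation}

In particular, $\sigma_s(b_r,a_r)\neq0$ for general $s$ and small $\epsilon$. So $L_\epsilon(a_r-b_r)\otimes P_s$ has no cohomology. By Proposition \ref{vanishing} and semicontinuity, all $M[k]$ and $M(a_r-b_r)[k]$ are good for very general $z$ and $\lambda$. Thus Proposition \ref{basis} applies, and $R(p_1,p_2;M)$ is defined by (\ref{defR}).

For the second factor of a product, we need the section of $L_\epsilon(a_1-b_1)\otimes P_s$ with a pole at $a_2$. It is
$$
\sigma_s(y,a_2)\,\sigma_s(b_1,a_1)-\sigma_s(y,a_1)\,\sigma_s(b_1,a_2).
$$
By (\ref{sigma}), its limit is a nonzero rational function with at most simple poles at $x_1^-$ and $x_2^-$, and a zero at $x_1^+$. Its value at infinity is $c$ times a nonzero number.

We can now describe both factors at once. Put $\psi=1$ for the first factor and $\psi(y)=(y-x_1^+)/(y-x_1^-)$ for the second. Let $x^\pm$ be the parameters of the factor in question. Up to nonzero constants, the kernels converge to
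\begin{equation}\label{two}
\frac{\psi(y)}{y-x^-}\quad\text{if }c=0,\qquad\qquad
\psi(y)\Big(\frac{\gamma}{y-x^-}+1\Big)\quad\text{if }c=1,
\end{equation}
for some $\gamma\in\CC$.

\subsection{Limits of the basis vectors}

Replace $w$ by $\epsilon w$. Note that the shifts $[k]$ change $z$ and $\lambda$ only by $O(\epsilon)$. Define
$$
e_0^0=1,\qquad e_1^0(y)=e_2^0(y,w)=\frac1{y-x^-},
$$
$$
e_3^0(y_1,y_2,w)=\frac{y_1-y_2}{(y_1-x^-)(y_2-x^-)}\Big(1-\frac{x^+x^-}{y_1y_2}\Big).
$$

\begin{Proposition}\label{elimit}
After rescaling, $e_j$ converges to $e_j^0\prod_\alpha\psi(y_\alpha)$.
\end{Proposition}

\begin{proof}
For $j\le2$, this follows from section \ref{explicit} and the case $c=0$ of (\ref{two}). For $j=3$, put
$$
X=\frac{\psi(y_1)\psi(y_2)\,(y_1-y_2)}{(y_1-x^-)(y_2-x^-)}.
$$
We use two of the elements (\ref{Ft}), formed with the kernels just constructed.

First take $t=0$. Then $\vartheta(u-\epsilon w-\eta)/\epsilon\to u_0(y)-w-\eta_0$, and the other theta factor tends to $\vartheta(\lambda)$. Antisymmetrization produces $u_0(y_1)-u_0(y_2)$. So $F_0/\epsilon$ converges to a nonzero multiple of $X\cdot\big(1-1/(y_1y_2)\big)$.

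Next choose $t$ so that the total twist $s$ of the kernel $S_t$ equals $-\epsilon$. Then $t\to-z$ and $t'\to\lambda+z$. The kernel $S_t$ has $c=1$, the kernel $S_{t'}$ has $c=0$, and both theta factors have nonzero constant limits. So $F_t$ converges to a nonzero multiple of $X$.

The wheel condition asks that the residue at $y_2=a$ vanish when $y_1=b$ and $\epsilon w=w_p$. This residue converges, and its limit is nonzero on $X$. Hence the combination $F_0/\epsilon-\mu_\epsilon F_t$ that satisfies the wheel condition converges. Its limit is a nonzero multiple of $X\cdot\big(1-x^+x^-/(y_1y_2)\big)$. For small $\epsilon$, this combination is therefore a nonzero multiple of $e_3$.
\end{proof}

Put $\nu(v)=v_1v_2+\binom{v_2}{2}$. By (\ref{kernel}), the product $\prod\zeta$ in (\ref{shuffle}) contains $\nu(v'+v'')-\nu(v')-\nu(v'')$ theta factors, each of order $\epsilon$. We normalize $e_j$ so that $\epsilon^{-\nu}e_j$ has the limit given in Proposition \ref{elimit}. Then
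\begin{equation}\label{W}
\epsilon^{-\nu}\,e_i(p_1)*e_j(p_2)\longrightarrow W_{ij}:=e^0_i(x_1^\pm)*\Big(e_j^0(x_2^\pm)\prod_\alpha\psi(y_\alpha)\Big).
\end{equation}
On the right, the shuffle product uses (\ref{kernel}) with $u_0$, $\eta_0$ and the identity function in place of $u$, $\eta$ and $\vartheta$. The same holds with $p_1$ and $p_2$ exchanged.

\subsection{Conclusion of proof}

For a function $F$ of degree $v$, define
$$
D_\infty F=\lim_{y_1\to\infty}\frac{y_1F}{u_0(y_1)^{v_2}},\qquad
D_0F=-\lim_{y_1\to0}\frac{F}{u_0(y_1)^{v_2}},
$$
$$
D_wF=\lim_{w_1\to\infty}\frac{F}{(-w_1)^{v_1-1}w_1^{v_2-1}}.
$$
Each operator is zero if the variable in question is absent. Direct substitution shows that they act on the $e_j^0$ by (\ref{lower}).

Now apply them to $W_{ij}$, separating the terms according to whether the first variable lies in $x'$ or in $x''$. The factors $\zeta(y_1,w)$ and $\zeta(w,y_1)$ are asymptotic to $u_0(y_1)$. Moving $y_1$ into $x''$ gives the sign $(-1)^{v'_1}$, and we have $\psi(\infty)=1$ and $\psi(0)=x_1^+/x_1^-$. The factors $\zeta(w_1,y)$ and $\zeta(y,w_1)$ are asymptotic to $-w_1$, and $\zeta(w_1,w')$ to $w_1$. The sign $(-1)^{v_2'}$ from moving $w_1$ into $x''$ cancels against $\zeta(w',w_1)\sim-w_1$. Hence the three operators act on the $W_{ij}$ by (\ref{coprod}).

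The kernel of the map $e_i\otimes e_j\mapsto W_{ij}$ is therefore graded and stable under (\ref{coprod}). If it were nonzero, a vector of least degree in it would be killed by all three operators. This is impossible by Proposition \ref{singular}, since $W_{00}=1$. So the $W_{ij}$ are linearly independent, for either order of the spectral parameters.

By (\ref{defR}) and (\ref{W}), the matrices $R$ converge to the transition matrix $R^0$ between these two families. The operators on functions do not refer to an order, so $R^0$ intertwines (\ref{coprod}). It also preserves degrees and fixes $e_0\otimes e_0$.

Thus $R^0-\mathcal S$ is a degree-preserving intertwiner that vanishes in degree zero. Suppose that it vanishes in all degrees below some $v\neq0$. Its image in degree $v$ is then killed by all three operators, and so it is zero by Proposition \ref{singular}. By induction, $R^0=\mathcal S$. \qed

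\end{document}
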